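# Gaussian quantization in arbitrary norms, with convergence rates for fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich and Scheutzow proved that for fractional Brownian motion, in the supremum and $L^p$ norms, quantization and entropy coding errors of all moments have the same asymptotics. We determine how far this extends. For every infinite-dimensional Gaussian measure on a separable Banach space, all finite moments of the optimal quantization error are asymptotically equivalent. Entropy coding is governed by a convex envelope, and it can be strictly better than quantization. For fractional Brownian motion we obtain convergence rates, the exact range of growing moments for which the theorem holds, and better bounds on the Brownian constant.

## 1. Results

Let $X$ be a centred Gaussian vector with law $\gamma$ in a separable Banach space $E$. The *$q$-error* of a reconstruction $Y$ is $(\mathbb E\|X-Y\|^q)^{1/q}$, or the essential supremum if $q=\infty$. We consider its infimum under three constraints:

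- $D^Q(r|q)$: $Y=\pi(X)$ takes at most $e^r$ values (quantization).
- $D^E(r|q)$: $Y=\pi(X)$ is discrete with entropy $\mathbb H(Y)\le r$ (entropy coding).
- $D^I(r|q)$: the mutual information satisfies $I(X;Y)\le r$ (distortion-rate function).

Thus $D^I\le D^E\le D^Q$. Put
$$\delta(r)=D^I(r|\infty),\qquad R(\varepsilon)=\inf\{I(X;Y):\|X-Y\|\le\varepsilon\text{ a.s.}\},\qquad \phi(\varepsilon)=-\log\mathbb P(\|X\|\le\varepsilon).$$

### Previously known results

For fractional Brownian motion of index $H$, in the supremum norm or an $L^p[0,1]$ norm, Dereich and Scheutzow [1] proved
$$r^HD^Q(r|q)\to\kappa,\qquad r^HD^E(r|q)\to\kappa$$
for each fixed $q<\infty$, with $\kappa$ independent of $q$. For the supremum norm they also cover $D^E(r|\infty)$. For Brownian motion in that norm they record $\pi/\sqrt8\le\kappa\le\pi$, which comes from [2].

In Hilbert spaces, sharp equivalences are known under conditions on the covariance eigenvalues (Luschgy–Pagès [3], Dereich [4]). In general Banach spaces, the optimal errors are known up to constant factors under regularity assumptions on $\phi$ [2, 5]. Dereich and Lifshits [6] proved equivalence of moments, again under regularity assumptions, for random codebooks drawn from $\gamma$, which need not be optimal. Later work gives sharp asymptotics for certain diffusions [7] and the order of the error for Itô processes [8].

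I know of no earlier sharp equivalence theorem for optimal codes in general norms, no convergence rate in [1] outside the Hilbert case, and no improvement of the interval $[\pi/\sqrt8,\pi]$.

### New results

**Theorem A.** Suppose only that $\gamma$ has infinite-dimensional support. Let $0<q<\infty$, and let $\delta_q^q$ be the greatest convex minorant of $\delta^q$ on $(0,\infty)$. As $r\to\infty$:

(a) $D^Q(r|q)\sim D^E(r|\infty)\sim\delta(r)$.

(b) $D^E(r|q)\sim D^I(r|q)\sim\delta_q(r)$.

(c) $D^E(r|q)\sim D^Q(r|q)$ if and only if $\delta^q$ is asymptotically equivalent to a convex function. This holds for all $q$ if the quantization error is regularly varying with negative index.

The convex envelope cannot be dropped.

**Theorem B.** For every $q<\infty$ there is an infinite-dimensional Gaussian measure on a separable Banach space with $\liminf_{r\to\infty}D^E(r|q)/D^Q(r|q)<1$.

**Theorem C.** Let $X$ be fractional Brownian motion with $H\in(0,1)$. Let $E=L^p[0,1]$ with $1\le p<\infty$, or $E=C[0,1]$, in which case put $p=\infty$.

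(a) For fixed $q>0$, each of $r^HD^Q(r|q)$ (with $q<\infty$), $r^HD^E(r|q)$ and $r^HD^I(r|q)$ (with $q\le\infty$) equals
$$\kappa+O\big(\sqrt{(\log r)/r}\big).$$

(b) $r^HD^I(r|p)=\kappa+O((\log r)/r)$. If $p=\infty$, the same holds for $r^HD^E(r|\infty)$.

(c) For $1\le q_r<\infty$, one has $r^HD^Q(r|q_r)\to\kappa$ if and only if $q_r=o(r)$.

Reconstructions in [1] may be càdlàg. As remarked there, this does not change $D^Q$ or $D^E$ for finite $q$, so $\kappa$ is the same constant.

**Theorem D.** For every $\gamma$, $\varepsilon>0$ and $0<a<1$, one has $R(\varepsilon)\le\phi(a\varepsilon)/(1-a^4)$. For Brownian motion in the supremum norm,
$$\frac{\pi^2}8+\frac{3\pi}{8(\pi^2-6)}\le\kappa^2\le\frac{3\sqrt3\,\pi^2}{16}.$$
Thus $1.240<\kappa<1.791$, in place of $1.110<\kappa<3.142$.

The main tool is Borell's reverse hypercontractivity [9]. Its use for coding converses is due to Liu, van Handel and Verdú [10]. Here it gives both converses and codes, in any norm.

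### Conventions

The letters $c,C$ denote positive constants that may change. We use the chain rule, data processing, convexity of mutual information in the channel, and its lower semicontinuity under weak convergence. We also use that mutual information is superadditive for independent inputs and subadditive for independently operating channels.

If $K$ is a positive integer random variable and $m=\mathbb E\log K$, comparison with weights proportional to $k^{-1-1/m}$ gives
$$\mathbb H(K)\le m+\log(1+m)+1.\tag{1}$$

## 2. Dimension-free coding inequalities

For a probability measure $Q$ on $E$, let $f_{Q,\varepsilon}(x)=Q(B(x,\varepsilon))$, where balls are closed. The following formula is classical (cf. Posner–Rodemich [11]):
$$R(\varepsilon)=\inf_Q\mathbb E[-\log f_{Q,\varepsilon}(X)].\tag{2}$$
For "$\ge$", take $Q=P_Y$ and note that a law supported on $B$ has relative entropy at least $-\log Q(B)$ with respect to $Q$. For "$\le$", draw $Y$ from $Q$ conditioned on $B(X,\varepsilon)$.

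Let $P_af(x)=\mathbb Ef(ax+\sqrt{1-a^2}\,X)$. Borell's inequality [9] states that for bounded $f\ge0$,
$$\|P_af\|_{L^t(\gamma)}\ge\|f\|_{L^s(\gamma)}\qquad\text{if }t<s<1,\quad a^2=\frac{1-s}{1-t},$$
where $\|f\|_{L^0}=\exp\int\log f\,d\gamma$. It passes from $\mathbb R^n$ to $E$ by finite-dimensional approximation.

The key observation is that $P_a$ preserves the class of functions in (2):
$$P_af_{Q,a\varepsilon}=f_{Q',\varepsilon}.\tag{3}$$
Here $Q'$ is the law of $(Y-\sqrt{1-a^2}X)/a$, with $Y\sim Q$ independent of $X$.

Taking $(s,t)=(\theta,0)$ and using (2), we get for every $Q$ and $0<\theta<1$
$$\mathbb E f_{Q,\sqrt{1-\theta}\,\varepsilon}(X)^\theta\le e^{-\theta R(\varepsilon)}.\tag{4}$$
The point mass at $0$ gives $R(\varepsilon)\le2\phi(\varepsilon/\sqrt2)<\infty$. Hence $\delta$ is finite on $(0,\infty)$ and tends to $0$.

Taking $(s,t)=(0,-\theta)$, we get for every $\theta>0$ and $R'>R(\varepsilon)$ a measure $Q$ with
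$$\mathbb E f_{Q,\sqrt{1+\theta}\,\varepsilon}(X)^{-\theta}\le e^{\theta R'}.\tag{5}$$

**Proposition 1.** Let $\varepsilon>0$ and $0<\theta<1$. In (b), any $\theta>0$ is allowed.

(a) Every finite $\mathcal C\subset E$ satisfies
$$\mathbb P\big(d(X,\mathcal C)\le\sqrt{1-\theta}\,\varepsilon\big)\le(|\mathcal C|e^{-R(\varepsilon)})^\theta.$$

(b) For every real $N\ge1$ there is $\mathcal C$ with $|\mathcal C|\le N$ and
$$\mathbb P\big(d(X,\mathcal C)>\sqrt{1+\theta}\,\varepsilon\big)\le(\theta e^{R(\varepsilon)}/N)^\theta.$$

(c) There is a discrete $\pi(X)$ with $\infty$-error at most $\sqrt{1+\theta}\,\varepsilon$ and entropy at most $R(\varepsilon)+5/\theta$. There is another with $\infty$-error at most $\varepsilon$ and entropy at most $R(\varepsilon)+\log(R(\varepsilon)+2)+2$.

(d) If $V\ge\|X-Y\|$ is a positive discrete random variable, then
$$\mathbb ER\big(V/\sqrt{1-\theta}\big)\le I(X;Y)+\mathbb H(V)/\theta.$$

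*Proof.* (a) Apply (4) to the uniform law on $\mathcal C$.

(b) Take $Q$ and $f$ from (5), with $e^{R'}=\frac e2e^{R(\varepsilon)}$, and draw $\lfloor N\rfloor$ independent points from $Q$. Given $X$, the failure probability is at most
$$e^{-Nf(X)/2}\le\big(2\theta/(eNf(X))\big)^\theta.$$
Take expectations and fix a good realization of the points.

(c) Take $Q$ from (5) with $R'=R(\varepsilon)+1$, and draw an infinite independent sequence from $Q$. Let $\tau$ be the index of the first point within the required distance of $X$. Then $\mathbb E[\tau|X]=1/f(X)$.

Put $N=\lceil e^{R'}\rceil$ and $K=\lceil\tau/N\rceil$. Jensen's inequality gives $\mathbb EK^\theta\le1+N^{-\theta}\mathbb Ef(X)^{-\theta}\le2$, and so $\mathbb E\log K\le1/\theta$. Fix a sequence for which the last bound holds. By (1),
$$\mathbb H(\tau)\le\log N+\mathbb H(K)\le R(\varepsilon)+5/\theta.$$
For the second claim, which is essentially in [11], take $Q$ from (2). Then $\mathbb E\log\tau\le R(\varepsilon)+1$, and (1) applies to $\tau$.

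(d) Assume the right side is finite, and let $\imath=\log\frac{dP_{XY}}{d(P_X\otimes P_Y)}$. For each value $v$,
$$\mathbb E[e^{-\imath}1_{\{V=v\}}|X]\le f_{P_Y,v}(X).$$
Jensen's inequality and (4) give $\mathbb E[e^{-\theta\imath};V=v]\le e^{-\theta R(v/\sqrt{1-\theta})}$. With $p_v=\mathbb P(V=v)$, it follows that
$$\mathbb E\exp\{\theta R(V/\sqrt{1-\theta})-\theta\imath+\log p_V\}\le\sum_vp_v=1.$$
Apply Jensen's inequality once more. ∎

## 3. Proof of Theorem A

Suppose $X_1,X_2$ are independent and $Y$ is produced from $X_1+X_2$ by a channel. Then $Y-X_2$ reconstructs $X_1$ with the same error, and
$$I(X_1;Y-X_2)\le I(X_1;Y|X_2)=I(X_1+X_2;Y)-I(X_2;Y).\tag{6}$$

**Lemma 2.** For $0<q\le\infty$ and fixed $M>0$, one has $D^I(r|q)>0$ and $D^I(r+M|q)\sim D^I(r|q)$.

*Proof.* Positivity follows from lower semicontinuity and $I(X;X)=\infty$.

Fix $a\in(0,1)$ and write $X=aX'+\sqrt{1-a^2}X''$ with independent copies $X',X''$. Choose $Y_r$ with information at most $r+M$ and error at most $D^I(r+M|q)/a$. Then $Y_r\to X$ in probability.

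For every $n$ there are $n$ continuous linear functionals orthonormal in $L^2(\gamma)$, and they give $I(X'';X)\ge-n\log a$. So $I(X'';X)=\infty$, and hence $I(X'';Y_r)\to\infty$. By (6), $D^I(r|q)\le a^{-2}D^I(r+M|q)$ for large $r$. Let $a\uparrow1$. ∎

In particular, $\log\delta(r)=o(r)$.

**Part (a).** Fix $\theta\in(0,1)$. Since $\varepsilon>\delta(r)$ implies $R(\varepsilon)\le r$, Proposition 1(c) gives
$$D^E(r+5/\theta\,|\infty)\le(1+\theta)\delta(r)\qquad(r>0).\tag{7}$$
With Lemma 2 this proves $D^E(r|\infty)\sim\delta(r)$.

If $\varepsilon<\delta(r+M)$, then $R(\varepsilon)\ge r+M$. Proposition 1(a) therefore gives
$$D^Q(r|q)\ge(1-e^{-\theta M})^{1/q}\sqrt{1-\theta}\;\delta(r+M).$$
Let $r\to\infty$, then $M\to\infty$, then $\theta\to0$. This proves the lower bound on $D^Q$.

For the upper bound, fix $M\ge1$ and choose $r_0>0$ such that $\delta(s)\le(1+\theta)\delta(s+2M)$ for $s\ge r_0$. Let $k=\lfloor(r-r_0)/(2M)\rfloor$. For $1\le j\le k$, apply Proposition 1(b) with $\varepsilon=\sqrt{1+\theta}\,\delta(r-2jM)$. It gives $\mathcal C_j$ with
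$$|\mathcal C_j|\le e^{r-jM},\qquad\mathbb P\big(d(X,\mathcal C_j)>(1+\theta)^{j+1}\delta(r)\big)\le e^{-\theta jM}.$$
For large $r$, the set $\mathcal C=\{0\}\cup\bigcup_j\mathcal C_j$ has at most $e^r$ points. Split according to the size of $d(X,\mathcal C)$, using $d(X,\mathcal C)\le\|X\|$ in the last range:
$$\frac{\mathbb Ed(X,\mathcal C)^q}{\delta(r)^q}\le(1+\theta)^{2q}+\sum_{j\ge1}(1+\theta)^{(j+2)q}e^{-\theta jM}+\frac{(\mathbb E\|X\|^{2q})^{1/2}e^{-\theta kM/2}}{\delta(r)^q}.$$
The last term tends to $0$ as $r\to\infty$, because $\log\delta(r)=o(r)$. The sum tends to $0$ as $M\to\infty$. Finally let $\theta\to0$.

**Part (b).** Let $r=\alpha r_1+(1-\alpha)r_2$, and take the codes giving (7) at $r_1$ and $r_2$. Since $\gamma$ is atomless, there is a set containing a fraction $\alpha$ of each cell of their common refinement. Use the first code on this set and the second elsewhere. The choice of code is independent of the two outputs, so the entropy is at most $r+5/\theta+\log2$. Taking the infimum over $\alpha,r_1,r_2$ gives
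$$D^E(r+5/\theta+\log2\,|q)\le(1+\theta)\delta_q(r).\tag{8}$$

Conversely, let $Y$ have information at most $r$ and finite $q$-error $m$. Let $V$ be $\|X-Y\|$ rounded up to a positive multiple of $\theta m$, and put $V'=V/\sqrt{1-\theta}$. Then $\|V'\|_q\le c_\theta m$, where $c_\theta$ depends only on $\theta,q$ and tends to $1$ as $\theta\to0$.

By (1), $\mathbb H(V)$ is bounded in terms of $\theta,q$. So Proposition 1(d) gives $\mathbb E[R(V')+1]\le r+M$ for some $M=M(\theta,q)$. Now $\delta(R(v)+1)\le v$, and $\delta_q^q$ is convex and nonincreasing. Jensen's inequality yields $\delta_q(r+M)\le\|V'\|_q$. Hence
$$\delta_q(r+M)\le c_\theta D^I(r|q).$$
Together with (8), $D^I\le D^E$ and Lemma 2, this proves (b).

**Part (c).** Necessity follows from (a) and (b). Conversely, let $\delta^q\sim g$ with $g$ convex, and let $\ell_r$ be a supporting line of $g$ at $r$. It is nonincreasing, and $\ell_r(0)\le2g(r/2)\to0$. So for any $\eta\in(0,1)$ and large $r$, we have $(1-\eta)\ell_r\le\delta^q$ on all of $(0,\infty)$. Thus $\delta_q(r)^q\ge(1-\eta)g(r)$, and $\delta_q\sim\delta$.

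If $\delta^q$ is regularly varying with index $-\alpha<0$, Karamata's theorem allows the convex function $g(r)=\alpha\int_r^\infty\delta(s)^q\,ds/s$. ∎

## 4. Proof of Theorem B

We construct an auxiliary coordinate $w$ that is useless for coding until it is allowed to exceed a threshold. This makes the trade-off between rate and error nonconvex. Below, $G$ and $G'$ are independent standard normal variables.

**Lemma 3.** There are $0<b<w_1$, $y_1\in\mathbb R$ and a smooth, even, strongly convex function $\Phi$ on $\mathbb R\times[-2w_1,2w_1]$, with bounded Hessian and $\Phi(0)=0$, such that
$$J(y,w)=\mathbb Ee^{\Phi(G,0)-\Phi(G-y,w)}$$
satisfies $J(y,w)\le1$ whenever $|w|\le b$, but $J(y_1,w_1)>1$.

*Proof.* Let $h$ be smooth and even, with $h(0)=0$ and $\frac12\le h''\le\frac92$. Require $h''=\frac92$ for $|z|\in[L,2L]$, and $h''=\frac12$ for $|z|\notin[L-1,2L+1]$. Then $\mathbb Ee^{h(G)}<\infty$. Put
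$$J_\lambda(y)=\mathbb Ee^{\lambda(h(G)-h(G-y))},\qquad0<\lambda\le1.$$
Since $h(2L)\ge3L^2$, integrating over $G\in[2L,2L+1]$ shows that $J_1(2L)\to\infty$ as $L\to\infty$. Also $\mathbb Eh'(G)^2\to\frac14$. Fix $L$ with $J_1(2L)>1$ and $\mathbb Eh'(G)^2<\frac12$.

Each $J_\lambda$ is even, with $J_\lambda(0)=1$ and
$$J_\lambda''(0)=\lambda^2\mathbb Eh'(G)^2-\lambda\mathbb Eh''(G)<0.$$
Moreover $J_\lambda(y)\to0$ as $|y|\to\infty$. Both properties are uniform for $\lambda$ in compact subsets of $(0,1]$.

The function $x\mapsto h(x)-h(x-y)$ is $\frac92|y|$-Lipschitz and has Gaussian mean at most $-y^2/4$. Gaussian concentration gives $\log J_\lambda(y)\le(-\lambda/4+81\lambda^2/8)y^2$. Hence
$$\lambda_*=\sup\{\lambda:J_\lambda\le1\text{ everywhere}\}\in(0,1),\qquad J_{\lambda_*}\le1.$$
For $\lambda\downarrow\lambda_*$, choose points where $J_\lambda>1$. They stay away from $0$ and $\infty$. A limit point $y_1\ne0$ satisfies $J_{\lambda_*}(y_1)=1$.

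The function $F(x)=e^{\lambda_*h(x)-x^2/2}$ is positive, even and integrable. It is not symmetric about $y_1$, since it would then be periodic. So some odd $g\in C_c^\infty(\mathbb R)$ satisfies
$$\int F(z+y_1)e^{-\lambda_*h(z)}g(z)\,dz<0.$$

Put $\Phi_\lambda(z,w)=\lambda(h(z)+wg(z)+Aw^2)$, and define $J_\lambda(y,w)$ accordingly. This function is even, so its gradient vanishes at the origin. For large $A$, its Hessian there is negative definite for all $\lambda\in[\lambda_*/2,\lambda_*]$, because $A$ enters only through the term $-2\lambda A$ in the $ww$ entry. For large $A$, the function $\Phi_\lambda$ is also strongly convex on a strip around $w=0$.

By the choice of $g$, $\partial_wJ_{\lambda_*}(y_1,0)>0$. Choose $w_1>0$ so small that $J_{\lambda_*}(y_1,w_1)>1$ and the strip contains $|w|\le2w_1$. Then choose $\lambda\in[\lambda_*/2,\lambda_*)$ with $J_\lambda(y_1,w_1)>1$.

For this $\lambda$, strict Jensen gives $J_\lambda(y,0)<J_{\lambda_*}(y)^{\lambda/\lambda_*}\le1$ for $y\ne0$. The origin is a local maximum, and $J_\lambda(y,w)\to0$ as $|y|\to\infty$, uniformly on the strip. Compactness now provides $b$. ∎

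**The norm.** By Theorem A and monotonicity in $q$, it suffices to take $q\ge1$ and prove Theorem B with $D^I$ in place of $D^E$. Put
$$\Psi(z,z',w)=\Phi(z,w)+z'^2/2,\qquad m=\mathbb E\Psi(G,G',0).$$
For $v\in(\mathbb R^3)^n$, let $\bar\Psi(v)=\frac1n\sum_i\Psi(v_i)$. We shall choose a small $\Delta>0$ and then a small $\eta>0$, both independent of $n$. The set
$$K_n=\{v=(z,z',w):\|w\|_\infty\le w_1,\ \bar\Psi(v)\le m-\Delta\}$$
is a symmetric convex body. Its gauge has two properties:

- If $\|w\|_\infty\le w_1$, then $\|v\|_{K_n}\le\max\{1,\bar\Psi(v)/(m-\Delta)\}$, by convexity.
- If $\|v\|_{K_n}\le s$ with $1\le s\le2$, then $\bar\Psi(v)\le m-\Delta+C(s-1)$. This follows from $|\nabla\Psi(x)|\le C|x|$ and $\Psi(x)\ge c|x|^2$.

On $E_n=\mathbb R^{3n}\times\mathbb R^{n^2}$ define
$$\|(v,u)\|=\max\{\|v\|_{K_n},\ |u|_2+\eta\|w\|_\infty\}.$$
Let $X_n=((G_i,G_i',0)_{i\le n},U)$, where $U\sim N(0,n^{-2}I_{n^2})$ and all components are independent. Then $\sup_n\mathbb E\|X_n\|^q<\infty$.

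**Two channels.** Both act independently on the $n$ triples and reconstruct $U$ by $0$.

The first applies the Gaussian test channel with error variance $1-2\Delta$ to $G'$, and reconstructs the other coordinates by $0$. Its information per triple is $-\frac12\log(1-2\Delta)=\Delta+O(\Delta^2)$.

For the second, let $\zeta=\Phi(G,0)-\Phi(G-y_1,w_1)$. Since $\mathbb Ee^\zeta>1$, some $t\in(0,1)$ has $\mathbb E\log(1-t+te^\zeta)>0$. Draw $B\in\{0,1\}$ with $\mathbb P(B=1|G)=te^\zeta/(1-t+te^\zeta)$. Comparison with the Bernoulli$(t)$ law gives
$$I(G;B)\le\mathbb E[B\zeta]-\mathbb E\log(1-t+te^\zeta).$$
So $\mathbb E[B\zeta]>0$, and $I(G;B)\le(1-\beta)\mathbb E[B\zeta]$ for some $\beta>0$.

Multiply $B$ by an independent Bernoulli variable to arrange $\mathbb E[B\zeta]=\Delta$. By convexity, the information is then at most $(1-\beta)\Delta$. Reconstruct the triple by $(By_1,0,-Bw_1)$.

For both channels, $\Psi$ of the error has mean $m-\Delta$. By the law of large numbers in $L^q$, their $q$-errors are at most $1+o(1)$ and $1+\eta w_1+o(1)$, respectively.

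Now use the second channel on the whole vector with probability $\alpha=b/(4w_1)$, and the first otherwise. The information per triple is at most $(1-\alpha\beta)\Delta+O(\Delta^2)$. Fix $\Delta$ so small that this is at most some $r_0<\Delta$, and fix $r_1\in(r_0,\Delta)$. For small $\eta$,
$$\limsup_nD^I_{X_n}(nr_0|q)\le\big(1-\alpha+\alpha(1+\eta w_1)^q\big)^{1/q}\le1+\eta b/3.\tag{9}$$

**Codebooks.** Let $|\mathcal C|\le e^{nr_1}$. By Anderson's inequality and the chi-square tail bound,
$$\mathbb P(|U-u|_2\le1-\eta b/2)\le e^{-cn^2}\qquad\text{for every }u.$$
So, with probability tending to one, no codeword has its last component this close to $U$, and also $\bar\Psi((G_i,G_i',0)_i)\ge m-\eta$.

On this event, any codeword $(y,y',-w,u)$ within distance $1+\eta b/2$ of $X_n$ satisfies $\|w\|_\infty\le b$ and
$$\sum_i\big[\Psi(G_i,G_i',0)-\Psi(G_i-y_i,G_i'-y_i',w_i)\big]\ge n(\Delta-C\eta).$$
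For a fixed codeword with $\|w\|_\infty\le b$, the exponential of the left side has mean $\prod_iJ(y_i,w_i)\le1$. A union bound gives probability at most $e^{n(r_1-\Delta+C\eta)}$, which tends to $0$ for small $\eta$. Hence
$$\liminf_nD^Q_{X_n}(nr_1|q)\ge1+\eta b/2.\tag{10}$$

**An infinite-dimensional example.** Let $E$ be the $\ell^1$-sum of spaces $E_{n_k}$, and let $X=(X_{n_k}/k!)_{k\ge1}$ with independent blocks. Choose $n_k\uparrow\infty$ so fast that the first $k-1$ blocks can be quantized at rate $n_k(r_1-r_0)$ with $q$-error at most $1/(k+1)!$. The blocks after the $k$th have total $L^q$ norm $O(1/(k+1)!)$. By (9),
$$k!\,D^I(n_kr_1|q)\le1+\eta b/3+o(1).$$
Projection onto block $k$ is a contraction, so (10) gives $k!\,D^Q(n_kr_1|q)\ge1+\eta b/2-o(1)$. ∎

## 5. Proof of Theorem C

On $[0,T]$, use the $L^p$ norm for normalized Lebesgue measure. For $q\in\{p,\infty\}$, let $a_q(T)$ be the infimal information needed to reconstruct $X|_{[0,T]}$ with $q$-error at most $1$. By self-similarity, error $\varepsilon$ requires information $a_q(T\varepsilon^{-1/H})$. In particular, $a_q$ is nondecreasing and $R(\varepsilon)=a_\infty(\varepsilon^{-1/H})$.

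### Step 1: gluing

For $T_1,\dots,T_n\in[2,T]$, we claim that
$$a_q\Big(\sum_iT_i-Cn\Big)\le\sum_ia_q(T_i)+Cn\log T\tag{11}$$
whenever the argument on the left is positive. This is a variant of the scheme in [1].

Put $t_1=0$, $t_{i+1}=t_i+T_i-1$ and $L=t_{n+1}$. Apply nearly optimal channels independently to the processes $(X_{t_i+t}-X_{t_i})_{t\le T_i}$. Add to the $i$th output the value $X_{t_i}$ rounded to $T^{-1}\mathbb Z$. By (1), each successive difference of the rounded values has entropy $O(\log T)$. So the total information is at most the right side of (11).

Patch the overlapping reconstructions with a continuous partition of unity. By convexity, the error on $[0,L]$ is at most $(1+1/T)(1+n/L)$. Rescaling gives (11), since $L\le nT$.

Let $\rho=\limsup_{T\to\infty}a_p(T)/T$. Taking all $T_i=T$ and letting $n\to\infty$ shows that $\rho<\infty$ and
$$a_\infty(T)\ge a_p(T)\ge\rho T-C\log(2+T)\qquad(T>0).\tag{12}$$

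### Step 2: the matching bound for $a_p$

As in Li and Linde's work on small balls [12], use the Mandelbrot–van Ness decomposition
$$X=Z+S,\qquad Z_t=c_H\int_0^t(t-s)^{H-1/2}dW_s.$$
Here $W$ is a two-sided Brownian motion, and $S$ depends only on its increments before time $0$. Both $Z$ and $S$ are $H$-self-similar. The process $S$ is smooth on $(0,\infty)$, and its derivatives have locally bounded variances. Define $a_p^Z$ for $Z$ as $a_p$ was defined for $X$.

Let $\mathcal F_t$ be generated by the increments of $W$ up to time $t$. For $t\le T$ we can write $X_{iT+t}=Z^{(i)}_t+S^{(i)}_t$, where $S^{(i)}$ is $\mathcal F_{iT}$-measurable and $Z^{(i)}$ is a copy of $Z$ independent of $\mathcal F_{iT}$. If a channel produces $Y$ from $X|_{[0,nT]}$ with $p$-error at most $1$, then
$$I(X;Y)\ge\sum_{i=0}^{n-1}I(Z^{(i)};Y|\mathcal F_{iT})\ge\sum_{i=0}^{n-1}I(Z^{(i)};Y_{iT+\cdot}-S^{(i)}).$$
The uniform mixture of these $n$ channels reconstructs $Z$ with $p$-error at most $1$. By convexity, $a_p^Z(T)\le a_p(nT)/n$, and so
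$$a_p^Z(T)\le\rho T.\tag{13}$$
Lower semicontinuity gives $a_p^Z(T)\to\infty$. Hence $\rho>0$.

By fractional differentiation, every $h\in C_c^\infty(0,\infty)$ has the form $h(t)=c_H\int_0^t(t-s)^{H-1/2}g(s)\,ds$, with
$$\|g\|_{L^2}^2=|h|_*^2:=c\int|\omega|^{2H+1}|\hat h(\omega)|^2d\omega.$$
So adding $h$ to $Z$ or to $X$ amounts to adding the drift $g$ to $W$.

Choose $\chi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}t)=1$ for $t>0$. Put $h_j(t)=\chi(2^{-j}t)S_t$ and $h=\sum_{j=0}^kh_j$, where $k=\lceil\log_2(T+1)\rceil$. Then $h=S$ on $[1,T+1]$. Integration by parts and self-similarity give
$$(\mathbb E|\hat h_j(\omega)|^2)^{1/2}\le C2^{j(1+H)}(1+2^j|\omega|)^{-3}.$$
Let $\mu(u)=u^{1+H}(1+u)^{-3}$. The sum $\sum_{j\in\mathbb Z}\mu(2^j\omega)$ is bounded, and $\int_0^\infty\mu(u)\,du/u<\infty$. Therefore
$$\mathbb E|h|_*^2\le C\int_0^\infty\Big(\sum_{j=0}^k\mu(2^j\omega)\Big)^2\frac{d\omega}\omega\le C\log T.$$
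With $\tilde X=X|_{[1,T+1]}$, the Cameron–Martin formula gives $I(\tilde X;S)\le\frac12\mathbb E|h|_*^2\le C\log T$.

Take a nearly optimal reconstruction $\hat Z$ of $Z|_{[0,T+1]}$, with $(Z,\hat Z)$ independent of $S$. By (13),
$$I(\tilde X;S,\hat Z)\le I(\tilde X;S)+I(Z;\hat Z)\le\rho T+C\log T.$$
Subtract from $S+\hat Z$ the value $X_1$ rounded to $T^{-1}\mathbb Z$, at a further cost $O(\log T)$. This reconstructs the fractional Brownian motion $(X_{1+t}-X_1)_{t\le T}$ with $p$-error at most $1+2/T$. Together with (12), we obtain
$$a_p(T)=\rho T+O(\log T).\tag{14}$$
Put $\kappa=\rho^H$. Part (b) follows by inverting (14) and, for $p=\infty$, using the second claim of Proposition 1(c). Part (a) will identify $\kappa$ with the constant of [1].

### Step 3: almost sure errors

We claim that
$$\mathcal E(T):=a_\infty(T)-\rho T\le C\sqrt{T\log T}\qquad\text{for large }T.\tag{15}$$
Only $p<\infty$ needs proof. Let $\varepsilon=T^{-H}$ and $\theta=\sqrt{(\log T)/T}$. By (14), some reconstruction $Y$ on $[0,1]$ has $p$-error at most $\varepsilon$ and information at most $\rho T+C\log T$.

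Round $\|X-Y\|$ up to a positive multiple $V$ of $\theta\varepsilon$, and put $U=V/(\varepsilon\sqrt{1-\theta})$. Then $U\ge\theta$, $\mathbb EU^p\le1+C\theta$ and $\mathbb H(V)\le C\log T$. Proposition 1(d) gives $\mathbb Ea_\infty(TU^{-1/H})\le\rho T+C\theta T$.

The function $\psi(u)=u^{-1/H}-1+(u^p-1)/(pH)$ is strictly convex, with minimum $0$ at $u=1$. The preceding bounds give
$$\mathbb E\big[\mathcal E(TU^{-1/H})+\rho T\psi(U)\big]\le C\theta T.$$
Some value $u\ge\theta$ of $U$ satisfies the same inequality. By (12), $\mathcal E(Tu^{-1/H})\ge-C\log T$. Hence $u\to1$ as $T\to\infty$, and $\mathcal E(Tu^{-1/H})\le C\theta T$.

It follows that for all large $T$, the interval $[T/2,T]$ contains a point $T'$ with $\mathcal E(T')\le C\sqrt{T\log T}$. Subtract such points from $T$ repeatedly, so that the remainder at least halves each time. This gives $T=T_1+\dots+T_n+O(1)$, with $n=O(\log T)$ and $\sum_i\mathcal E(T_i)\le C\sqrt{T\log T}$. Now (11) proves (15).

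From here on, write $m=\kappa r^{-H}$ and $\omega_r=\sqrt{(\log r)/r}$. By (15) and Proposition 1(c),
$$\delta(r)\le D^E(r|\infty)\le m(1+C\omega_r).\tag{16}$$

### Step 4: the lower bound in (a)

It suffices to treat $D^I(r|q)$ with $q\le1$. Let $Y$ have information at most $r$ and $q$-error at most $m$. Round $\|X-Y\|$ up to a positive multiple $V$ of $mr^{-1/q}$. Then $\mathbb EV^q\le\mathbb E\|X-Y\|^q+m^q/r$ and $\mathbb H(V)=O(\log r)$.

Proposition 1(d) with $\theta=\omega_r$, together with (12) and Jensen's inequality, gives
$$r+Cr\omega_r\ge\rho\big(\|V\|_q/\sqrt{1-\omega_r}\big)^{-1/H}-C\log r.$$
Hence $\|V\|_q\ge m(1-C\omega_r)$, and so $D^I(r|q)\ge m(1-C\omega_r)$.

### Step 5: the upper bound for quantization

We show that, uniformly for $1\le q\le cr$ and large $r$,
$$D^Q(r|q)\le m\Big(1+C\sqrt{(q+\log r)/r}\Big).\tag{17}$$
With (16) and Step 4, this proves (a) and the sufficiency in (c).

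For integers $1\le j\le r$, apply Proposition 1(b) with $\theta=j$, $N=e^r/(3r)$ and $\varepsilon=2\delta(r/2)$. This gives $\mathcal C_j$ with
$$\mathbb P\big(d(X,\mathcal C_j)>C_1\sqrt j\,m\big)\le(3r^2e^{-r/2})^j\le e^{-jr/3}.$$
Next put $\theta=K\sqrt{(q+\log r)/r}$ with $K^2\ge\max(1,\log C_1)$. Take $c$ so small that $\theta\le\frac14$. Apply Proposition 1(b) with $N=e^r/3$ and $\varepsilon=(1+\theta)\delta((1-2\theta)r)$. By (16), this gives $\mathcal C_0$ with
$$\mathbb P\big(d(X,\mathcal C_0)>(1+C\theta)m\big)\le e^{-\theta^2r}.$$
Let $\mathcal C$ be the union of these codebooks and $\{0\}$, so that $|\mathcal C|\le e^r$. Since $(\mathbb E\|X\|^{2q})^{1/(2q)}\le C\sqrt q$,
$$\frac{\mathbb Ed(X,\mathcal C)^q}{m^q}\le(1+C\theta)^q+C_1^qe^{-\theta^2r}+\sum_{j\ge1}(C_1\sqrt{j+1})^qe^{-jr/3}+\Big(\frac{C\sqrt q}m\Big)^qe^{-r\lfloor r\rfloor/6}.$$
For small $c$ and large $r$, each of the last three terms is at most $1/r$. This proves (17).

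### Step 6: necessity in (c)

Suppose that along a sequence $r\to\infty$ we have $q_r\ge\eta r$ with $\eta>0$, and codebooks $\mathcal C$ of size at most $e^r$ with $\|d(X,\mathcal C)\|_{q_r}\sim m$. We shall choose a small $\tau>0$ and then a small $\beta\in(0,1)$. The constants $c,C$ below depend on neither.

Let $n=\lfloor\beta r\rfloor$. Take $\chi\in C_c^\infty(0,1)$ with $\int\chi=0$ and $\int\chi^2=1$. For $0\le i<n$, put
$$h_i(t)=n^{-H}\chi(nt-i),\qquad\ell_i(x)=n^{1+H}\int_0^1\chi(nt-i)x(t)\,dt.$$
Then $\ell_i(h_j)=1_{\{i=j\}}$ and $\frac1n\sum_i|\ell_i(x)|\le Cn^H\|x\|$. Each $\ell_i(X)$ has the same variance $\sigma^2>0$, independent of $n$.

The Gram matrix $\Gamma$ of the $h_i$ for $|\cdot|_*$ has bounded operator norm. To see this, rescale to unit intervals, which preserves $|\cdot|_*$. Then use $|\omega|^{2H+1}\le1+\omega^4$ and the disjointness of the supports.

Let $X^*=X+\sqrt\tau\sum_i\xi_ih_i$, where $\xi$ is an independent standard normal vector. Let $\xi'$ be an independent copy of $\xi$. By the Cameron–Martin formula, the density $\Lambda$ of the law of $X^*$ with respect to $\gamma$ satisfies
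$$\int\Lambda^2d\gamma\le\mathbb Ee^{\tau\langle\xi,\Gamma\xi'\rangle}=\det(I-\tau^2\Gamma^2)^{-1/2}\le e^{C\tau^2n}.$$
Let $Y$ be a point of $\mathcal C$ nearest to $X^*$. By Cauchy–Schwarz,
$$\mathbb E\|X^*-Y\|\le\|d(X^*,\mathcal C)\|_{q_r/2}\le(1+o(1))\,m\,e^{C\tau^2\beta/\eta}.\tag{18}$$
For small $\tau$ this is at most $2m$. So $\mathbb E|\ell_i(X^*)-\ell_i(Y)|\le C\beta^H$ for at least half of the indices $i$.

The pair $(\xi_i,\ell_i(X^*))$ has a fixed Gaussian law, with mutual information $\frac12\log(1+\tau/\sigma^2)$. By lower semicontinuity, if $\beta$ is small in terms of $\tau$, then $I(\xi_i;Y)$ is at least half this value for those indices. Thus $I(\xi;Y)\ge\sum_iI(\xi_i;Y)\ge c\tau n$.

By (6), $D^I(r-c\tau n|1)$ is at most the right side of (18). Part (a) now gives
$$e^{Hc\tau\beta}\le(1-c\tau\beta)^{-H}\le e^{C\tau^2\beta/\eta}.$$
This is false for $\tau<Hc\eta/C$. ∎

## 6. Proof of Theorem D

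**Upper bound.** We use the case $\lambda=1$ of Fathi, Indrei and Ledoux [13, Theorem 1]. If $\nu$ is a centred law on $\mathbb R^n$ with Poincaré constant at most $1$, then
$$\mathrm{KL}(\nu\|\gamma_n)\le\tfrac14\mathcal I(\nu),$$
where $\gamma_n$ is the standard Gaussian law and $\mathcal I$ is Fisher information relative to $\gamma_n$.

We insert this into Gross's semigroup argument. Let $f=e^{-V}$ on $\mathbb R^n$, with $V$ even, convex and Lipschitz. For $0<t<-\log a$, put $u=P_{e^{-t}}f$, $s=1-a^4e^{4t}$ and $d\nu\propto u^sd\gamma_n$. By Prékopa's theorem, $u$ is even and log-concave. So $\nu$ is centred, and its Poincaré constant is at most $1$ by the Bakry–Émery criterion. Differentiation and integration by parts give
$$\frac d{dt}\log\|u\|_{L^s}=\frac{s'}{s^2}\mathrm{KL}(\nu\|\gamma_n)+\frac{1-s}{s^2}\mathcal I(\nu)=\frac{1-s}{s^2}\big(\mathcal I(\nu)-4\,\mathrm{KL}(\nu\|\gamma_n)\big)\ge0.$$
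Hence $\|P_af\|_{L^0}\ge\|f\|_{L^{1-a^4}}$.

Taking $V=j\,d(\cdot,K)$ and $j\to\infty$ extends this to indicators of closed symmetric convex sets $K$. The ball $B(0,a\varepsilon)\subset E$ is a decreasing intersection of cylinders over such sets. Monotone convergence therefore gives
$$-\mathbb E\log P_a1_{B(0,a\varepsilon)}(X)\le\phi(a\varepsilon)/(1-a^4).$$
By (2) and (3), the left side is at least $R(\varepsilon)$.

For Brownian motion, $R(\varepsilon)\sim\kappa^2\varepsilon^{-2}$ by (14), and $\phi(\varepsilon)\sim\pi^2/(8\varepsilon^2)$. Taking $a^4=1/3$ gives the upper bound on $\kappa^2$.

**Lower bound.** Write the uniformly convergent Karhunen–Loève expansion $X=\sum_k\sqrt{\mu_k}\,\xi_ke_k$, where $\mu_k=\pi^{-2}(k-\frac12)^{-2}$. Let $K=B(0,\varepsilon)$, $\lambda>0$ and $b_k=\lambda\mu_k/2$. Let $\gamma^{(t)}$ be the law obtained by multiplying $\xi_k$ by $e^{tb_k}$ for $k\le n$.

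The strong (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey [14] states that $(t_1,\dots,t_N)\mapsto\gamma_N(\mathrm{diag}(e^{t_i})A)$ is log-concave for every symmetric convex $A\subset\mathbb R^N$. Apply it to partial sums of the expansion and let $N\to\infty$, noting that $\partial K$ is a null set. It follows that $t\mapsto\log\gamma^{(t)}(K)$ is concave. Its tangent at $0$ gives
$$\log\gamma^{(1)}(K)\le-\phi(\varepsilon)+\sum_{k\le n}b_k\big(\mathbb E[\xi_k^2|X\in K]-1\big).$$

For any $Q$, Anderson's inequality gives $\int f_{Q,\varepsilon}\,d\gamma^{(1)}\le\gamma^{(1)}(K)$. By Jensen's inequality,
$$\mathbb E\log f_{Q,\varepsilon}(X)\le\log\gamma^{(1)}(K)+\mathrm{KL}(\gamma\|\gamma^{(1)}),$$
where $\mathrm{KL}(\gamma\|\gamma^{(1)})=\sum_{k\le n}\big(b_k-\frac12(1-e^{-2b_k})\big)$. Use (2) and let $n\to\infty$:
$$R(\varepsilon)\ge\phi(\varepsilon)+\frac12\sum_k(1-e^{-\lambda\mu_k})-\frac\lambda2\,\mathbb E\Big[\int_0^1X_t^2dt\,\Big|\,X\in K\Big].$$

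By comparison with an integral, the sum is asymptotic to $\sqrt{\lambda/\pi}$ as $\lambda\to\infty$. For Brownian motion conditioned to stay in $[-1,1]$ until time $T$, the Dirichlet eigenfunction expansion shows that the density at time $t$ tends to $\cos^2(\pi x/2)$ as $t$ and $T-t$ tend to infinity. So the conditional expectation is asymptotic to $v\varepsilon^2$, where
$$v=\int_{-1}^1x^2\cos^2(\pi x/2)\,dx=\frac13-\frac2{\pi^2}.$$
Choosing $\sqrt\lambda=1/(2\sqrt\pi\,v\varepsilon^2)$ and letting $\varepsilon\to0$ gives
$$\kappa^2\ge\frac{\pi^2}8+\frac1{8\pi v}=\frac{\pi^2}8+\frac{3\pi}{8(\pi^2-6)}.\qquad∎$$

The exact value of $\kappa$ and the optimality of the error terms in Theorem C(a) and (b) are not settled here.

## References

1. S. Dereich, M. Scheutzow, High-resolution quantization and entropy coding for fractional Brownian motion, *Electron. J. Probab.* 11 (2006), 700–722.
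2. S. Dereich, F. Fehringer, A. Matoussi, M. Scheutzow, On the link between small ball probabilities and the quantization problem for Gaussian measures on Banach spaces, *J. Theoret. Probab.* 16 (2003).
3. H. Luschgy, G. Pagès, Sharp asymptotics of the functional quantization problem for Gaussian processes, *Ann. Probab.* 32 (2004), 1574–1599.
4. S. Dereich, *High resolution coding of stochastic processes and small ball probabilities*, Ph.D. thesis, TU Berlin, 2003.
5. S. Graf, H. Luschgy, G. Pagès, Functional quantization and small ball probabilities for Gaussian processes, *J. Theoret. Probab.* 16 (2003).
6. S. Dereich, M. Lifshits, Probabilities of randomly centered small balls and quantization in Banach spaces, *Ann. Probab.* 33 (2005), 1397–1421.
7. S. Dereich, The coding complexity of diffusion processes under supremum norm distortion, *Stochastic Process. Appl.* 118 (2008).
8. X. He, F. Yuan, Sharp functional quantization and empirical Wasserstein rates for Itô processes, arXiv:2608.07879.
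9. C. Borell, Positivity improving operators and hypercontractivity, *Math. Z.* 180 (1982).
10. J. Liu, R. van Handel, S. Verdú, Second-order converses via reverse hypercontractivity, arXiv:1812.10129.
11. E. Posner, E. Rodemich, Epsilon entropy and data compression, *Ann. Math. Statist.* 42 (1971).
12. W. Li, W. Linde, Existence of small ball constants for fractional Brownian motions, *C. R. Acad. Sci. Paris* 326 (1998).
13. M. Fathi, E. Indrei, M. Ledoux, Quantitative logarithmic Sobolev inequalities and stability estimates, arXiv:1410.6922.
14. D. Cordero-Erausquin, M. Fradelizi, B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, *J. Funct. Anal.* 214 (2004).
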